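\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\al{\alpha}\def\de{\delta}\def\ep{\epsilon}\def\si{\sigma}
\def\la{\lambda}\def\La{\Lambda}\def\ga{\gamma}\def\om{\omega}
\def\Cp{{\rm Cap}}

\begin{document}

\title{Lower envelopes and zeros of permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\{X(x),x\in T\}$ be an $\al$-permanental process whose kernel $u$ is the potential density of a transient Markov process, and let
\[
\si^2(x,y)=1-\frac{u(x,y)u(y,x)}{u(x,x)u(y,y)}.
\]
For every symmetric $u$, every $\al>0$ and all positive numbers $\{\ep_x\}$, it is shown that
\[
P\left(X(x)\le \ep_x^2\,u(x,x)\mbox{ for some }x\in T\right)\asymp (1\wedge\rho)^{2\al},
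\]
with constants that depend only on $\al$. Here $\rho$ is an explicit functional of $(T,\si,\ep)$ that combines capacity and chaining. No regularity of $u$ is assumed. This gives necessary and sufficient conditions for a sequence to be in the lower class of a permanental sequence, and for a permanental process to have zeros.

The upper bound does not require symmetry. When $\si$ is doubling the probability is comparable to a Riesz capacity, whether or not $u$ is symmetric. An example shows that in general capacity gives the wrong answer, and that without symmetry no criterion in terms of $\si$ exists.
\end{abstract}

\section{Introduction}

Let $\al>0$. A non-negative process $X=\{X(x),x\in T\}$ is $\al$-permanental with kernel $u$ if, for every finite $A\subset T$ and all $s_x\ge0$,
\begin{equation}
E\Big(e^{-\sum_{x\in A}s_xX(x)}\Big)=\frac1{|I+u_AS|^{\al}}.\label{lt}
\end{equation}
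Here $u_A=\{u(x,y),x,y\in A\}$ and $S$ is the diagonal matrix with entries $s_x$.

We call $u$ a {\em potential} if every $u_A$ is an inverse $M$-matrix. That is, $u_A$ has non-negative entries and has an inverse with non-positive off-diagonal entries. Strictly positive potential densities of transient Borel right processes have this property, \cite[Lemma A.1]{MRnec}. Eisenbaum and Kaspi \cite{EK} show that $X$ then exists for all $\al>0$. It is the occupation field of a Poisson ensemble of Markov loops, \cite{LJ,FR}. When $u$ is symmetric and $2\al=d$ is an integer, $2X$ is the squared length of an $R^d$ valued Gaussian process whose components are independent with covariance $u$. The Gaussian free field on any network is an example.

Marcus and Rosen \cite{MR} find the exact rate of growth of many permanental sequences. Their paper, like \cite{MRsuf,MRnec,MRejp}, is about how large $X$ can be. We consider the other half of its asymptotic behavior: how small $X$ can be, and whether it vanishes. Unless stated otherwise $T$ is countable. For $\ep:T\to(0,\infty)$ set
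\begin{equation}
Y(x)=\Big(\frac{X(x)}{u(x,x)}\Big)^{1/2},\quad Z=\{x\in T:Y(x)\le\ep_x\},\quad p(T,\ep)=P(Z\ne\emptyset).
\end{equation}
The problem is to estimate $p(T,\ep)$ in terms of the metric
\begin{equation}
\si(x,y)=\Big(1-\frac{u(x,y)u(y,x)}{u(x,x)u(y,y)}\Big)^{1/2}.
\end{equation}

When $u(x,y)=x\wedge y$, $X$ is a multiple of a squared Bessel process of dimension $2\al$. It has zeros in $(0,\infty)$ if and only if $\al<1$, and for $\al>1$ its lower classes are given by the test of Dvoretzky and Erd\H os \cite{DE}. Lupu \cite{Lu2} treats the zeros for one dimensional diffusions. Exact criteria of this kind are usually given by a capacity, and their proofs use a Markov property. This is so for random coverings of the circle \cite{K}, percolation on trees \cite{Ly}, Markov chains \cite{BPP} and the Brownian sheet \cite{KS}. Without a Markov property even Gaussian processes with regularly varying variance are difficult at the critical dimension; see Dalang, Mueller and Xiao \cite{DMX} and Hakiki, Lee and Xiao \cite{HLX}. (The recent preprint \cite{pre} concerns capacity criteria for Brownian loop soups and SLE. We have not been able to compare it with Theorem \ref{t-cap}.)

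We solve the problem, up to constants, for all symmetric potentials. In this generality the answer is not a capacity. It is a functional that has the role for the minimum of $X$ that majorizing measures \cite{T} have for the maximum of a Gaussian process.

\subsection{General results}

Throughout the paper,
\[
\de=2\al,\qquad r_k=2^{-k},\ k\in\mathbb Z,\qquad \psi(t)=t^{\de}+t^{2\de},\qquad \om(t)=e^{-((t-1)^+)^2}.
\]
For positive $r,t_1,\ldots,t_n$ let $\Phi_r(t_1,\ldots,t_n)$ be the unique solution $t$ of
\begin{equation}
\psi\Big(\frac tr\Big)=\sum_{i=1}^n\psi\Big(\frac{t_i}r\Big)\,\om\Big(\frac{t-t_i}r\Big).\label{Phi}
\end{equation}
A {\em $k$-set} is a finite non-empty subset of $T$ of $\si$-diameter at most $r_k$. A {\em $k$-partition} is a partition into $k$-sets. For $k$-sets $A$ define
\begin{equation}
\rho_k(\{x\})=\ep_x,\qquad \rho_k(A)=\min\ \Phi_{r_k}\big(\rho_{k+1}(A_1),\ldots,\rho_{k+1}(A_n)\big),\label{rho}
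\end{equation}
where the minimum is over the $(k+1)$-partitions of $A$. The recursion reaches single points after finitely many steps. Let
\[
\rho(T,\ep)=\sup\{\rho_0(A):A\subset T\mbox{ finite}\}.
\]

Equation (\ref{Phi}) has two regimes. When $v_i=t_i^\de$ and $\sum v_i$ is small compared with $r^\de$, then $t^\de$ is approximately $\sum v_i-r^{-\de}\sum_{i\ne j}v_iv_j$. This is how capacities of sets at distance $r$ combine. When $t_1=\cdots=t_n\ge r$ and $n$ is large, $t$ is approximately $t_1+r\sqrt{\log n}$. This is a step of Gaussian chaining. In a general space the two regimes alternate any number of times.

\begin{theorem}\label{t-main}
For each $\al>0$ there is a constant $C_\al$ such that, for every potential $u$ and every $\ep$,
\begin{equation}
p(T,\ep)\le C_\al\,\rho(T,\ep)^{2\al}.\label{upper}
\end{equation}
If $u$ is symmetric, then also
\begin{equation}
p(T,\ep)\ge C_\al^{-1}\big(1\wedge\rho(T,\ep)\big)^{2\al}.\label{lower}
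\end{equation}
\end{theorem}

Theorem \ref{t-main} is proved in Sections \ref{s-up} and \ref{s-low}. It implies a comparison theorem for minima, of the type that the Sudakov--Fernique inequality gives for Gaussian maxima.

\begin{theorem}\label{t-comp}
Let $u$ be a symmetric potential and $u'$ any potential on $T$. Let $M\ge1$ and suppose that $\si'\le M\si$ and $\ep'\le M\ep$. Then
\[
p'(T,\ep')\le C_\al M^{2\al}\,p(T,\ep),
\]
where $\si'$ and $p'$ are computed from $u'$.
\end{theorem}

For regular spaces symmetry is not needed, and $\rho^{2\al}$ can be replaced by
\[
\Cp(T,\ep)=\sup_\mu\Big(\sum_{x,y}\frac{\mu(x)\mu(y)}{(\si(x,y)\vee\ep_x\vee\ep_y)^{2\al}}\Big)^{-1},
\]
where $\mu$ runs over the probability measures on $T$ with finite support. We say that $\si$ is {\em $M$-doubling} if, for all $r\le1/M$, every set of diameter at most $r$ is the union of $M$ sets of diameter at most $r/2$.

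\begin{theorem}\label{t-cap}
For every potential $u$, symmetric or not,
\[
p(T,\ep)\ge C_\al^{-1}(1\wedge\Cp(T,\ep)).
\]
If $\si$ is $M$-doubling, then $p(T,\ep)\le C_{\al,M}\,\Cp(T,\ep)$.
\end{theorem}

The lower bound here is the usual second moment estimate. Theorems \ref{t-comp} and \ref{t-cap} are proved in Section \ref{s-last}.

\subsection{Applications}

We begin with sequences. Let $T=\mathbb N$, $T_n=\{n,n+1,\ldots\}$ and
\[
{\cal L}=\liminf_{j\to\infty}\frac{X(j)}{u(j,j)\,\ep_j^2}.
\]
The sequence $\{\ep_j\}$ need not be monotone.

\begin{theorem}\label{t-seq}
\begin{itemize}
\item[(i)] Let $u$ be a symmetric potential. If $\lim_n\rho(T_n,\ep)=0$, then ${\cal L}=\infty$ a.s. Otherwise $P({\cal L}\le\la)>0$ for all $\la>0$.
\item[(ii)] The same holds for every potential for which $\si$ is doubling, with $\Cp(T_n,\ep)$ in place of $\rho(T_n,\ep)$.
\item[(iii)] If $u$ is the potential of a Markov chain with finite jump rates, killed if it explodes, then ${\cal L}=0$ a.s. in the second alternative of (i) and (ii).
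\item[(iv)] Let $u$ be the strictly positive potential of a symmetric transient Borel right process on $\mathbb N$, and let $f$ be a finite excessive function. Assume, as in \cite[Theorem 1.2]{MR}, that with $A=\{l+1,\ldots,l+n\}$,
\[
\kappa_{l,n}:=\sum_{j,k\in A}u_A^{-1}(j,k)f(k)\to0\quad\mbox{as $l\to\infty$, uniformly in $n$.}
\]
Then the law of $\cal L$ is unchanged when $X$ is replaced by the $\al$-permanental sequence with kernel $u(j,k)+f(k)$.
\end{itemize}
\end{theorem}

Thus for symmetric Markov chains no normalization gives a finite positive limit inferior, in contrast with the results of \cite{MR} for the limit superior.

We do not have a criterion for kernels that are neither symmetric nor doubling. The next theorem shows that such a criterion cannot be expressed in terms of $\si$. It also shows that $\rho$ cannot be replaced by capacity in Theorem \ref{t-main}.

\begin{theorem}\label{t-ex}
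For each $\al>0$ there are potentials $u$ and $u'$ on $\mathbb N$, with $u$ symmetric, and a sequence $\ep$, with the following properties. The two permanental sequences have the same two dimensional distributions, $\si=\si'$, and $\Cp(T_n,\ep)\to0$. Nevertheless, ${\cal L}=0$ a.s. for $u$ and ${\cal L}=\infty$ a.s. for $u'$.
\end{theorem}

We now consider zeros.

\begin{theorem}\label{t-zero}
Let $u$ be a continuous potential on a compact metric space $K$ and suppose that $X$ has continuous paths. Let $T$ be a countable dense subset of $K$, and let $p_0$ be the probability that $X$ has a zero in $K$.
\begin{itemize}
\item[(i)] If $u$ is symmetric, then $p_0\asymp\lim_{\ep\downarrow0}(1\wedge\rho(T,\ep))^{2\al}$, where $\ep$ runs through constant functions.
\item[(ii)] If $\si$ is $M$-doubling, then
$p_0\asymp\sup_\mu\big(\iint\si^{-2\al}\,d\mu\,d\mu\big)^{-1}$, where $\mu$ runs over the probability measures on $K$.
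\end{itemize}
The constants depend only on $\al$ and, in (ii), on $M$.
\end{theorem}

\begin{corollary}\label{c-levy}
Let $u$ be the potential density of a real valued L\'evy process, not necessarily symmetric, killed at an independent exponential time. Suppose that $u$ is continuous and strictly positive, and that $\si(0,x)$ is comparable near $0$ to a regularly varying function of positive index. Then $X$ has a continuous version, and it has a zero in $[0,1]$ with positive probability if and only if
\begin{equation}
\int_0^1\si(0,x)^{-2\al}\,dx<\infty.\label{int}
\end{equation}
For a strictly stable process of index $1<\beta\le2$ the condition is $\al(\beta-1)<1$. In this case a compact set contains a zero with positive probability if and only if it has positive Riesz capacity of order $\al(\beta-1)$.
\end{corollary}

When $u$ is symmetric and $2\al$ is an integer, (\ref{int}) has the form of the test conjectured for Gaussian fields in \cite{HLX}.

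The applications are proved in Sections \ref{s-seq} and \ref{s-zero}. Sections \ref{s-cond}--\ref{s-last} do not depend on them. The upper bound in Theorem \ref{t-main} rests on positive association. For the lower bound we write $X$, conditioned at a point $o$, as a permanental process killed at $o$ plus the local times of excursions from $o$. By the connection between cover times and Gaussian maxima, \cite{DLP,Zh}, the excursions miss a point at which the killed process is small, provided that the set of such points is large in the Gaussian sense. If it is not, we average the majorizing measures of this random set to bound $\rho$.

We write $B(x,r)$ for the closed $\si$-ball. The letters $c,C$ denote positive constants that depend only on $\al$ and may change from line to line, and $\xi$ is a gamma variable with density $x^{\al-1}e^{-x}/\Gamma(\al)$.

\section{Permanental sequences}\label{s-seq}

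\begin{proof}[Proof of Theorem \ref{t-seq}]
We have $P(Y(j)\le\la\ep_j\mbox{ i.o.})=\lim_np(T_n,\la\ep)$. In case (i), Theorems \ref{t-main} and \ref{t-comp} show that $p(T_n,\la\ep)$ is comparable to $(1\wedge\rho(T_n,\ep))^\de$, with constants that depend on $\la$ but not on $n$. In case (ii) it is comparable to $1\wedge\Cp(T_n,\ep)$, by Theorem \ref{t-cap}. This gives (i) and (ii).

In (iii), $X$ is the occupation field of a Poisson ensemble of loops, each of which makes finitely many jumps. Group the loops according to the smallest state they visit. The groups are independent. The number of loops that visit $i$ and make a jump has finite mean $\al\log(q_iu(i,i))$, where $q_i$ is the holding rate at $i$. Hence each group affects only finitely many coordinates of $X$. By Kolmogorov's zero--one law $\cal L$ is a.s. constant, and (iii) follows.

For (iv), it is shown in \cite[Section 6]{MR} that $\{u(j,k)+f(k),j,k\in A\}$ extends to an inverse $M$-matrix on $A\cup\{o\}$ whose $(o,o)$ entry is $1$. Its inverse has $(o,o)$ entry $1+\kappa_{l,n}$ and equals $u_A^{-1}$ on $A\times A$. Apply Lemma \ref{l-dec} at $o$. On $A$, the process with the modified kernel is $X+\La_\xi$, and the excursions in $\La$ arrive at total rate $\kappa_{l,n}$. None arrives before time $\xi$ with probability $(1+\kappa_{l,n})^{-\al}$. Therefore the laws of the two sequences on $T_{l+1}$ differ in total variation by at most $\al\sup_n\kappa_{l,n}$. They consequently agree on tail events.
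\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ex}]
Both kernels are block diagonal. For the $m$-th block put $r=2^{-m}$. Let $\theta>0$ be small, let the block have $n=\lceil\theta^{-\al-1/2}\rceil$ points, and set $\ep_x^2=r^2\theta$ on it. Within the block let
\[
u(x,y)=\begin{cases}1&x=y\\ \sqrt{1-r^2}&x\ne y,\end{cases}\qquad
u'(x,y)=\begin{cases}1&x\le y\\ 1-r^2&x>y.\end{cases}
\]
Then $\si=\si'=r$ off the diagonal of the block, and by (\ref{lt}) the two dimensional distributions agree.

Add a point $o$ to the block, with $u(o,o)=1$ and $u(o,x)=u(x,o)=(1-r^2)^{1/4}$. The inverse of the enlarged matrix is an $M$-matrix whose only non-zero off-diagonal entries involve $o$. Hence $u$ is a potential. By Lemma \ref{l-dec}, given $X(o)=\ell$ the other coordinates are independent, and each is at most $\ep_x^2/m$ with probability at least $c(\ell,m)\theta^\al$. Since $n\theta^\al\to\infty$ as $\theta\to0$, for small $\theta$,
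\begin{equation}
P(X(x)\le\ep_x^2/m\mbox{ for some $x$ in the block})\ge1/2.\label{ex1}
\end{equation}

Next, $u'=r^2(I-\Pi)^{-1}$, where $\Pi(x,x+1)=1$ for $x<n$, $\Pi(n,1)=1-r^2$, and the other entries are $0$. Hence $u'$ is a potential, and $X'/r^2$ has Laplace transform
\[
\Big(\frac{r^2}{\prod_x(1+s_x)-(1-r^2)}\Big)^{\al}=r^{2\al}\sum_{j\ge0}\binom{\al+j-1}{j}(1-r^2)^j\prod_x(1+s_x)^{-\al-j}.
\]
This is a mixture of vectors of independent gamma variables of shape $\al+j$, in which $j=0$ has probability $r^{2\al}$. Therefore, for small $\theta$,
\begin{equation}
P(X'(x)\le m\ep_x^2\mbox{ for some $x$ in the block})\le r^{2\al}+n(m\theta)^{\al+1}\le2r^{2\al}.\label{ex2}
\end{equation}
The blocks are independent. The statements about $\cal L$ follow from (\ref{ex1}), (\ref{ex2}) and the Borel--Cantelli lemmas. Finally, (\ref{ex2}) and the lower bound in Theorem \ref{t-cap}, applied to $u'$, show that $\Cp(T_n,\ep)\to0$.
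\end{proof}

\section{Zeros of permanental processes}\label{s-zero}

\begin{proof}[Proof of Theorem \ref{t-zero}]
By continuity and compactness, $p_0=\lim_{\ep\downarrow0}p(T,\ep)$. Thus (i) follows from Theorem \ref{t-main}.

Since $(\si\vee\ep)^{-\de}$ is continuous, $1/\Cp(T,\ep)$ is the minimum of its energy over all probability measures on $K$. Take a weak limit point of minimizers as $\ep\downarrow0$ and use monotone convergence. We see that these minima increase to $\inf_\mu\iint\si^{-\de}d\mu\,d\mu$, which is at least $1$. Thus (ii) follows from Theorem \ref{t-cap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-levy}]
On $[0,1]$ we have $\si(x,y)\asymp g(|x-y|)$, where $g$ is continuous, increasing, and regularly varying at $0$ with positive index. By Potter's bounds $\si$ is doubling and is at most a multiple of a positive power of $|x-y|$. By (\ref{tail}) and Kolmogorov's criterion, $Y$ has a continuous version. Therefore Theorem \ref{t-zero} (ii) applies.

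If (\ref{int}) holds, Lebesgue measure has finite energy. Conversely, every probability measure $\mu$ on $[0,1]$ satisfies $\mu\times\mu(|x-y|\le s)\ge s/2$ for $s\le1$. Hence its energy is at least a constant times $\int_0^1g^{-\de}$.

In the stable case write $u(x)=u(0,x)$. Let $\Psi$ be the characteristic exponent and $q$ the killing rate. Since $0\le u(\pm x)\le u(0)$, as $x\to0$,
\[
\si^2(0,x)\asymp2u(0)-u(x)-u(-x)=\frac1\pi\int(1-\cos\la x)\,{\rm Re}\frac1{q+\Psi(\la)}\,d\la\asymp|x|^{\beta-1}.
\]
This gives the remaining statements.
\end{proof}

\section{Conditioning at a point}\label{s-cond}

The quantities $p$, $\rho$ and $\Cp$ are the suprema of their values on finite subsets. From now on we therefore assume that $T$ is finite.

Let $D=u^{-1}$ and $o\in T$. The kernel
\[
u^o(x,y)=u(x,y)-\frac{u(x,o)u(o,y)}{u(o,o)}
\]
is, on $T\setminus\{o\}$, the inverse of the matrix $D'$ obtained by deleting row and column $o$ from $D$. So it is a potential there. Let $X^o$ be $\al$-permanental with kernel $u^o$, so that $X^o(o)=0$.

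Consider paths $x_0=o,x_1,\ldots,x_n,x_{n+1}=o$, in which $n\ge1$, $x_1,\ldots,x_n\ne o$, and consecutive points are distinct. Let excursions along each such path arrive at the times of a Poisson process of rate
\[
\prod_{i=0}^n|D(x_i,x_{i+1})|\Big/\prod_{i=1}^nD(x_i,x_i).
\]
For $1\le i\le n$ an excursion deposits at $x_i$ an exponential amount with mean $1/D(x_i,x_i)$. All these variables are independent of each other and of $X^o$. Let $\La_\ell(x)$ be the total deposited at $x\ne o$ by time $\ell$, and let $\La_\ell(o)=\ell$. We write $P_{o,\ell}$ for the law of $X^o+\La_\ell$.

The decomposition in the next lemma is a form of the isomorphism theorem in \cite{EK}. For association of permanental processes see \cite{E}.

\begin{lemma}\label{l-dec}
$P_{o,\ell}$ is the law of $X$ given $X(o)=\ell$. Its marginal on a set $A\ni o$ is the corresponding law for $u_A$. The total rate of the excursions is $D(o,o)-1/u(o,o)$. Furthermore:
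\begin{itemize}
\item[(a)] $P_{o,\ell}$ increases stochastically with $\ell$. Under $P_{o,\ell}$ increasing events are positively correlated.
\item[(b)] For $x\ne o$, the law $P_{o,0}(\,\cdot\mid X(x)=\ell)$ is stochastically smaller than $P_{x,\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S'$ be $S$ without row and column $o$. Schur's formula gives
\begin{gather*}
1/u(o,o)=D(o,o)-\sum_{x,y\ne o}D(o,x)D'^{-1}(x,y)D(y,o),\\
|I+uS|=|I+u^oS|\,\big(1+u(o,o)(s_o+\varphi(s))\big),
\end{gather*}
where
\[
\varphi(s)=\sum_{x,y\ne o}D(o,x)\big[D'^{-1}-(D'+S')^{-1}\big](x,y)D(y,o).
\]
Expand the two inverses as sums over paths. This gives the total rate, and shows that $Ee^{-\langle s,\La_\ell\rangle}=e^{-\ell(s_o+\varphi(s))}$. Therefore $X$ has the law of $X^o+\La_{u(o,o)\xi}$. Taking $s=0$ off $A$ gives the statement about marginals.

The vector $X^o+\La_\ell$ is non-negative and infinitely divisible, so it is an increasing function of a Poisson process. Thus (a) follows from the Harris inequality, \cite[Theorem 20.4]{LP}.

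For (b), decompose $X^o$ at $x$. This uses only those excursions from $x$ that avoid $o$, together with the process whose kernel $u^{o,x}$ is obtained by deleting both points. That process is stochastically smaller than $X^x$, as one sees by decomposing $X^x$ at $o$.
\end{proof}

Replacing $u(x,y)$ by $u(x,y)/(u(x,x)u(y,y))^{1/2}$ changes neither $Y$ nor $\si$. We assume from now on that $u(x,x)=1$, so that $X=Y^2$ and $u^o(x,x)=\si^2(o,x)$. Since $u^y\ge0$,
\begin{equation}
u(x,z)\ge u(x,y)u(y,z).\label{path}
\end{equation}
It follows that $\si^2$, and hence $\si$, is a metric.

Let $x\ne o$ and $\si=\si(o,x)$. Lemma \ref{l-dec} for the set $\{o,x\}$ shows that under $P_{o,\ell}$,
\begin{equation}
X(x)=\si^2\xi+\La_\ell(x),\qquad Ee^{\theta\La_\ell(x)}=\exp\Big(\frac{\theta(1-\si^2)\ell}{1-\theta\si^2}\Big),\quad\theta<\si^{-2}.\label{two}
\end{equation}
In particular $X(x)$ has mean $\al\si^2+(1-\si^2)\ell$ and variance at most $\al\si^4+2\si^2\ell$. For $z>y>0$, Chernoff's bound with $\theta\si^2=1-y/z$ gives $P(\La_{y^2}(x)>z^2)\le e^{-(z-y)^2/\si^2}$. Since $Y(x)\le\si\sqrt\xi+\sqrt{\La_{y^2}(x)}$, we get
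\begin{equation}
P_{o,y^2}\big(Y(x)>y+\la\si(o,x)\big)\le Ce^{-\la^2/8},\qquad\la\ge0.\label{tail}
\end{equation}

\begin{lemma}\label{l-pair}
Let either ${\bf P}=P$ and $r=1$, or ${\bf P}=P_{o,0}$ and $r\ge{\rm diam}\,T$. For $x,y\in T$ and $0<s,s'\le r$,
\[
\frac{{\bf P}(Y(x)\le s,\,Y(y)\le s')}{{\bf P}(Y(x)\le s)\,{\bf P}(Y(y)\le s')}\le C\Big(\frac r{\si(x,y)\vee s\vee s'}\Big)^{\de}.
\]
\end{lemma}

\begin{proof}
Under $\bf P$ each $X(z)$ has the law of $a_z\xi$ with $a_z\le r^2$. Hence ${\bf P}(Y(x)\le s)\ge c(s/r)^\de$, and similarly for $y$. This proves the lemma when the maximum is $s$ or $s'$.

Suppose that the maximum is $\si(x,y)$. In the second case we can assume that $o\notin\{x,y\}$, since otherwise the ratio is $1$. Given $X(x)$, the variable $X(y)$ dominates $a'\xi$, where $a'=\si^2(x,y)$ in the first case and $a'=u^{o,x}(y,y)$ in the second. Since $P(\xi\le\la t)\le\la^\al P(\xi\le t)$ for $\la\ge1$, the ratio is at most $(a_y/a')^\al$. This settles the first case.

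By Lemma \ref{l-dec} the excursions from $y$ that visit $x$ have rate $1/u^x(y,y)-1$. The same formula holds for $o$ and for the set $\{o,x\}$. These rates are subadditive, so $1/a'\le1/a_y+1/\si^2(x,y)$. Hence $a_y/a'\le2r^2/\si^2(x,y)$.
\end{proof}

The next lemma allows us to change the point at which we condition.

\begin{lemma}\label{l-move}
Let $\si(o,o')\le r\le1/2$ and $0<\ell\le1$. For every decreasing event $E$,
\[
P_{o,\ell/8}(E)\ge cP_{o',\ell}(E)-Cr^2/\ell.
\]
\end{lemma}

\begin{proof}
We can assume that $\al r^2\le\ell/2$. Let $\ell/2\le\ell'\le\ell$. Under $P_{o',\ell'}$ the variable $X(o)$ has mean in $[3\ell/8,3\ell/2]$ and variance at most $Cr^2\ell$. By Lemma \ref{l-dec} (a) and Chebyshev's inequality,
\begin{align*}
P(\xi\le2\ell)\,P_{o,\ell/8}(E)&\ge P(E,\ \ell/8\le X(o)\le2\ell)\\
&\ge P(\ell/2\le\xi\le\ell)\big(P_{o',\ell}(E)-Cr^2/\ell\big).
\end{align*}
Both probabilities involving $\xi$ are comparable to $\ell^\al$.
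\end{proof}

\section{Properties of $\rho$}\label{s-rho}

This section uses only that $(T,\si)$ is a finite metric space.

The left-hand side of (\ref{Phi}) increases with $t$. The right-hand side is non-increasing in $t$ and increasing in each $t_i$. Hence $\Phi_r$ increases with each variable, and when a variable is added. Also $\Phi_r(t_1)=t_1$ and $\Phi_r\ge\max t_i$. It follows that $\rho_k(A)$ is non-decreasing in $A$ and in $\ep$, and that $\rho_k(A)\le\rho_{k+1}(A)$ for $(k+1)$-sets.

\begin{lemma}\label{l-rho}
Let $A$ be a $k$-set.
\begin{itemize}
\item[(a)] Let $0<t\le\rho_k(A)$, let $\{A_i\}$ be an $l$-partition of $A$ with $l>k$, and put $t_i=t\wedge\rho_l(A_i)$. Then
\[
\psi(t/r_k)\le\sum_i\psi(t_i/r_k)\,\om((t-t_i)/r_k).
\]
\item[(b)] If $\{A_i\}$ is a $(k+1)$-partition of $A$, $w_i>0$ and $\sum w_i\le1$, then
\[
\rho_k(A)\le\max_i\Big(\rho_{k+1}(A_i)+r_k\big(1+\sqrt{\log(1/w_i)}\big)\Big).
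\]
\item[(c)] If $A$ is the disjoint union of non-empty sets $A'$ and $A''$, then
\[
\rho_k(A)\le\big(\rho_k(A')\vee\rho_k(A'')\big)+2r_k.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) is trivial if some $t_i=t$. Otherwise $t\le\Phi_{r_k}(t_1,t_2,\ldots)$, which is equivalent to the stated inequality.

For (b), take $t$ equal to the maximum. The $i$-th term on the right of (\ref{Phi}) is then at most $w_i\psi(t/r_k)$.

For (c), let $t=\rho_k(A')\vee\rho_k(A'')$ and join optimal partitions of $A'$ and $A''$. At $t$ the right-hand side of (\ref{Phi}) is at most $2\psi(t/r_k)$. Since $\om(x+2)\le e^{-1}\om(x)$ for $x\ge0$, at $t+2r_k$ it is at most $\psi(t/r_k)$.
\end{proof}

The following construction is standard in chaining.

\begin{lemma}\label{l-greedy}
Let $\nu$ be a measure on $T$. Each non-empty $A\subset T$ has a $k$-partition $\{A_i\}$, with weights $w_i$, such that $\sum w_i\le\nu(T)$ and $w_i\ge\nu(B(x,r_{k+2}))$ for all $x\in A_i$.
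\end{lemma}

\begin{proof}
Among the points of $A$ not yet used, choose $z_i$ to maximize $w_i=\nu(B(z_i,r_{k+2}))$. Let $A_i$ consist of the unused points in $B(z_i,r_{k+1})$. The balls $B(z_i,r_{k+2})$ are disjoint.
\end{proof}

The next two lemmas correspond to the two regimes of (\ref{Phi}). The first says that $\rho^\de$ is bounded by a capacity on the scales at which $\rho$ is not much larger than the diameter. Its proof uses a bounded number of systems of nested partitions, in the spirit of adjacent dyadic systems \cite{HK}. Since $T$ need not be doubling, we build them only at the places and scales where a given measure is doubling.

\begin{lemma}\label{l-cap}
Let $\nu$ be a measure on $A\subset T$, let $\Theta\ge1$, and let $n(x)\ge k+6$, $x\in A$, be integers. Suppose that for each $x\in A$:
\begin{itemize}
\item[(i)] $\rho_l(F)\le\Theta r_l$ whenever $k+6\le l<n(x)$ and $F\subset A$ is an $l$-set that contains $x$;
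\item[(ii)] $\displaystyle\sum_{y\in B(x,r_{k+3})}\big(\si(x,y)\vee r_{n(x)}\big)^{-\de}\nu(y)\ge1$.
\end{itemize}
Then $A$ has a $k$-partition $\{A_i\}$ such that
\begin{equation}
\sum_i\big(\rho_k(A_i)\wedge\Theta r_k\big)^\de\le C\Theta^{2\de}\nu(A).\label{capb}
\end{equation}
\end{lemma}

\begin{proof}
We can take $T=A$. Put $e_l(x)=\nu(B(x,r_l))r_l^{-\de}$. By (ii),
\[
\sum_{l=k+3}^{n(x)+3}e_l(x)\ge2^{-\de}.
\]
Call $x$ {\em $l$-regular} if $e_l(x)>e_{l-5}(x)/2$. Equivalently, $\nu(B(x,32r_l))<J\nu(B(x,r_l))$, where $J=2\cdot32^\de$. The terms with $l\ge k+8$ for which $x$ is not $l$-regular make up at most half of the sum. Therefore
\begin{equation}
\nu(B(x,r_{k+2}))r_k^{-\de}+\sum_{l=k+3}^{n(x)+3}e_l(x)1_{\{x\text{ is $l$-regular}\}}\ge c.\label{reg}
\end{equation}

For $k+3\le l\le\max n(x)+3$, let $N_l$ be a maximal set of $l$-regular points at mutual distances greater than $2r_l$. Let $z\in N_l$, and consider the $z'\in N_l$ within distance $8r_l$ of $z$. The balls $B(z',r_l)$ are disjoint subsets of $B(z,9r_l)$, and each has measure greater than $\nu(B(z,9r_l))/J$. So there are fewer than $J$ of them. We can therefore color $N_l$ with $\lceil J\rceil$ colors, in such a way that points of the same color are more than $8r_l$ apart.

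For $z\in N_l$, say that the ball $B(z,3r_l)$ has level $l$, and that its type is the pair consisting of the color of $z$ and the residue of $l$ modulo $3$. Fix a type $\tau$. Link two points if they lie in a common ball of type $\tau$ and level at least $l$. We claim that the classes of the equivalence relation generated by these links have diameter at most $8r_l$.

This follows by downward induction on the levels $l$ that occur in $\tau$. The classes for $l+3$ have diameter at most $r_l$. Those that meet a ball $B(z,3r_l)$ of level $l$ are thus contained in $B(z,4r_l)$. These larger balls are disjoint for different $z$ of the same color, which proves the claim.

Let ${\cal P}_j^\tau$ be the partition into the classes for $l=j+3$, and let $Q_j^\tau(x)$ be the class of $x$. The ${\cal P}^\tau_j$, $j\ge k$, are nested $j$-partitions. If $x$ is $l$-regular, then $B(x,r_l)\subset B(z,3r_l)$ for some $z\in N_l$, so $B(x,r_l)\subset Q^\tau_{l-3}(x)$ for some $\tau$. The number of types is bounded. Hence, by (\ref{reg}), $A$ is the disjoint union of a set $A^0$, on which $\nu(B(x,r_{k+2}))\ge cr_k^\de$, and sets $A^\tau$, on which
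\begin{equation}
\sum_{j=k}^{n(x)}\nu(Q_j^\tau(x))\,r_j^{-\de}\ge c.\label{type}
\end{equation}
By Lemma \ref{l-greedy}, $A^0$ has a $k$-partition into at most $C\nu(A)r_k^{-\de}$ sets. They contribute at most $C\Theta^\de\nu(A)$ to (\ref{capb}).

We partition $A^\tau$ by ${\cal P}_k^\tau$. Let $Q_k\in{\cal P}_k^\tau$ meet $A^\tau$, and put $t_k=\rho_k(Q_k\cap A^\tau)\wedge\Theta r_k$. To complete the proof it suffices to show that
\begin{equation}
t_k^\de\le C\Theta^{2\de}\nu(Q_k).\label{cell}
\end{equation}
By Lemma \ref{l-rho} (a), and because $\om\le1$, we can choose successively $Q_{j+1}\in{\cal P}^\tau_{j+1}$, contained in $Q_j$ and meeting $A^\tau$, such that
\begin{equation}
\frac{\nu(Q_{j+1})}{\psi(t_{j+1}/r_j)}\le\frac{\nu(Q_j)}{\psi(t_j/r_j)},\qquad t_{j+1}=t_j\wedge\rho_{j+1}(Q_{j+1}\cap A^\tau).\label{desc}
\end{equation}
The sets $Q_j$ decrease to a point $x\in A^\tau$. Put
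\[
s_j=(t_j/r_j)^\de,\qquad g_j=\frac{\nu(Q_j)}{t_j^\de(1+s_j)}.
\]
For $j\le k+6$ we have $t_j\le\Theta r_k$. For $k+6<j\le n(x)$ we have $t_j\le t_{j-1}\le\Theta r_{j-1}$, by (i). Hence $s_j\le(64\Theta)^\de$ for all $j\le n(x)$. By (\ref{desc}),
\[
g_j-g_{j+1}\ge\frac{\nu(Q_{j+1})}{t_{j+1}^\de}\Big(\frac1{1+2^{-\de}s_{j+1}}-\frac1{1+s_{j+1}}\Big)\ge(1-2^{-\de})\frac{\nu(Q_{j+1})r_{j+1}^{-\de}}{(1+s_{j+1})^2}.
\]
Also $\nu(Q_k)r_k^{-\de}=g_ks_k(1+s_k)$. Summing, we see that the left-hand side of (\ref{type}) is at most $C\Theta^{2\de}g_k\le C\Theta^{2\de}\nu(Q_k)t_k^{-\de}$. This gives (\ref{cell}).
\end{proof}

\begin{lemma}\label{l-chain}
Let $A$ be a $k$-set and let $16r_k\le t\le\rho_k(A)$. Let $V_j$, $j\ge k$, be subsets of $A$. Suppose that there is a measure $\nu$ of total mass at most $1$ such that
\begin{equation}
\sum_{i=k}^jr_i\Big(3+\sqrt{\log\frac1{\nu(B(y,r_{i+3}))}}\Big)\le\frac t8,\qquad j\ge k,\ y\in V_j.\label{maj}
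\end{equation}
Then at least one of the following holds:
\begin{itemize}
\item[(a)] $\ep_x\ge7t/8$ for some $x\in A$;
\item[(b)] for some $j\ge k$ there is a $j$-set $R\subset A\setminus V_j$ with $\rho_j(R)\ge3t/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (b) fails. We construct $j$-sets $Q_j$, with $Q_k=A$ and $Q_{j+1}\subset Q_j\cap V_j$, such that for all $y\in Q_j$,
\[
\rho_j(Q_j)\ge t-\sum_{i=k}^{j-1}r_i\Big(3+\sqrt{\log\frac1{\nu(B(y,r_{i+3}))}}\Big).
\]
By (\ref{maj}) this implies that $\rho_j(Q_j)\ge7t/8$, so that $\rho_j(Q_j)-2r_j\ge3t/4$. Since (b) fails, $Q_j\cap V_j$ is not empty and, by Lemma \ref{l-rho} (c), $\rho_j(Q_j\cap V_j)\ge\rho_j(Q_j)-2r_j$. Take the $(j+1)$-partition of $Q_j\cap V_j$ given by Lemma \ref{l-greedy}. By Lemma \ref{l-rho} (b), one of its sets can serve as $Q_{j+1}$. For large $j$ the set $Q_j$ is a single point, which gives (a).
\end{proof}

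\section{Proof of Theorem \ref{t-main}: the upper bound}\label{s-up}

Let $H_A$ denote the decreasing event $\{Z\cap A\ne\emptyset\}$. The inequality (\ref{upper}) is contained in the next lemma.

\begin{lemma}\label{l-up}
There are constants $C_*$ and $\la_0$, depending only on $\al$, such that for all $k\in\mathbb Z$, all $k$-sets $A$ and all $o\in A$,
\begin{gather}
P(H_A)\le C_*\rho_k(A)^\de,\label{ua}\\
P\big(H_A,\ Y(o)>16(\rho_k(A)+\la r_k)\big)\le C_*\rho_k(A)^\de e^{-\la^2},\qquad\la\ge\la_0.\label{ub}
\end{gather}
\end{lemma}

\begin{proof}
We use downward induction on $k$. In this proof $C$ does not depend on $C_*$ or $\la_0$. For single points both statements hold if $C_*\ge1/\Gamma(\al+1)$.

Let $\{A_i\}$ attain the minimum in (\ref{rho}). Write $r=r_k$, $t=\rho_k(A)$ and $t_i=\rho_{k+1}(A_i)$. Also write $v=t^\de$, $v_i=t_i^\de$, $x_i=(t-t_i)/r$ and $H_i=H_{A_i}$. Choose $o_i\in A_i$.

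If $Y(o)>16(t_i+\la r)$, then either $Y(o_i)>16(t_i+\frac32\la r_{k+1})$ or $Y(o)>Y(o_i)+4\la r$. In the first case we use (\ref{ub}) for $A_i$. Given $X(o_i)$, the second event is increasing, and so is negatively correlated with $H_i$. By (\ref{tail}) its conditional probability is at most $Ce^{-2\la^2}$. Using (\ref{ua}) for $A_i$, we obtain
\begin{equation}
P\big(H_i,\ Y(o)>16(t_i+\la r)\big)\le CC_*v_ie^{-2\la^2},\qquad\la\ge\la_0.\label{uc}
\end{equation}

Equation (\ref{Phi}) can be written as
\begin{equation}
v=\sum_iv_i\,\frac{1+v_i/r^\de}{1+v/r^\de}\,\om(x_i).\label{vrec}
\end{equation}
We have $1+v/r^\de\le C(1+v_i/r^\de)e^{x_i^2}$ and $\om(x_i)\ge e^{-x_i^2}$. Hence $\sum v_ie^{-2x_i^2}\le Cv$. Apply (\ref{uc}) with $\la+x_i$ in place of $\la$ and sum over $i$. We find that the left-hand side of (\ref{ub}) is at most $CC_*ve^{-2\la^2}$.

Choose $\la_0$ so that $e^{\la_0^2}$ exceeds $2$, this constant $C$, and the constant $C$ in (\ref{uc}). Then (\ref{ub}) holds. Moreover, with $z=16(t+\la_0r)$,
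\begin{equation}
P(H_A,Y(o)>z)\le C_*v/2,\qquad a_i:=P(H_i,Y(o)>z)\le C_*v_i/2.\label{half}
\end{equation}

We now prove (\ref{ua}). Let $\pi=P(Y(o)\le z)$. There is a constant $C_1\ge1/\Gamma(\al+1)$, depending only on $\al$, such that $\pi\le C_1(t\vee r)^\de$. We take $C_*=24C_1$. If $\pi\le C_*v/2$, then (\ref{ua}) follows from (\ref{half}).

Suppose that $\pi>C_*v/2$. Then $t<r$ and $\pi\le C_1r^\de$. Every $\om(x_i)$ equals $1$, so (\ref{vrec}) reads
\[
\sum v_i-v=\Big(v^2-\sum v_i^2\Big)r^{-\de}.
\]
This implies that
\begin{equation}
\sum v_i\le2v,\qquad\sum v_i-r^{-\de}\sum_{i\ne j}v_iv_j\le v.\label{gain}
\end{equation}
(The second inequality is trivial if $\sum v_i\le v$. Otherwise use $v^2\le(\sum v_i)^2$.) Put $y_i=C_*v_i/(2\pi)$. Then $y_i\le1$ and $\sum y_i\le2$. Since $1-e^{-s}\ge s/3$ on $[0,2]$,
\begin{equation}
1-\prod_i(1-y_i)=\sum_iy_i\prod_{j<i}(1-y_j)\le\sum_iy_i-\frac16\sum_{i\ne j}y_iy_j.\label{bon}
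\end{equation}

Let $q_i=P(H_i\mid Y(o)\le z)$. By Lemma \ref{l-dec} (a), $P_{o,\ell}(H_A^c)\ge\prod_iP_{o,\ell}(H_i^c)$, and each factor increases with $\ell$. Chebyshev's inequality for monotone functions then gives
\[
P(H_A\mid Y(o)\le z)\le1-\prod_i(1-q_i)\le1-\prod_i(1-y_i)+\sum_i(q_i-y_i)^+.
\]
By (\ref{half}), $a_i\le\pi y_i$. By (\ref{ua}) for $A_i$, $a_i+\pi q_i\le2\pi y_i$. Hence $a_i+\pi(q_i-y_i)^+\le\pi y_i$. Using (\ref{bon}) we get
\[
P(H_A)\le2\pi\sum_iy_i-\frac\pi6\sum_{i\ne j}y_iy_j=C_*\Big(\sum_iv_i-\frac{C_*}{24\pi}\sum_{i\ne j}v_iv_j\Big).
\]
Since $C_*/(24\pi)\ge r^{-\de}$, (\ref{ua}) follows from (\ref{gain}).
\end{proof}

\section{Proof of Theorem \ref{t-main}: the lower bound}\label{s-low}

In this section $u$ is symmetric, so that $u=\sqrt{1-\si^2}$. Symmetry enters only through the next two lemmas and (\ref{canon}).

\begin{lemma}\label{l-indep}
Let ${\rm diam}\,T\le r$ and $\si(x,y)\ge d>0$. Let $x\in F\subset B(x,d/8)$ and $y\in F'\subset B(y,d/8)$. If $E$ and $E'$ are decreasing events, determined by the values of $X$ on $F$ and $F'$ respectively, then for all $o\in T$,
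\[
P_{o,0}(E\cap E')\le e^{8\al r^2/d^2}P_{o,0}(E)P_{o,0}(E').
\]
\end{lemma}

\begin{proof}
Let $D=u_{F\cup F'}^{-1}$, $f=u(\cdot,x)$ and $g=u(\cdot,y)$. Then $Df=1_{\{x\}}$ and $Dg=1_{\{y\}}$. Sum $gDf-fDg$ over $F$. By symmetry the terms with both indices in $F$ cancel, and
\[
\sum_{a\in F,\,b\in F'}|D(a,b)|\big(f(a)g(b)-g(a)f(b)\big)=u(x,y)\le1.
\]
Here $f(a)g(b)\ge1-d^2/64$ and $g(a)f(b)\le1-49d^2/64$. Hence
\[
\sum_{a\in F,\,b\in F'}|D(a,b)|\le2/d^2.
\]

Let $D_1$ be the inverse of $u^o$ on $(F\cup F')\setminus\{o\}$. It is a submatrix of the inverse of $u$ on $F\cup F'\cup\{o\}$. The matrix $D$ is either that inverse or a Schur complement in it. In both cases $|D_1(a,b)|\le|D(a,b)|$ for $a\ne b$.

For $0\le s\le1$ let $D_s$ be obtained from $D_1$ by multiplying the entries between $F$ and $F'$ by $s$. Then $0\le D_s^{-1}\le u^o\le r^2$ entrywise. Therefore
\[
m:=\log\frac{|D_0|}{|D_1|}=2\int_0^1\sum_{a\in F\setminus\{o\},\,b\in F'\setminus\{o\}}|D_1(a,b)|\,D_s^{-1}(a,b)\,ds\le\frac{4r^2}{d^2}.
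\]

Represent $X^o$ on $(F\cup F')\setminus\{o\}$ as the occupation field of the loop ensemble of $D_1$, \cite{LJ}. The number of loops that meet both $F$ and $F'$ is Poisson with mean $\al m$. The remaining loops are independent of these. They give a field $X'\le X^o$ with kernel $D_0^{-1}$, whose restrictions to $F$ and $F'$ are independent. Thus
\[
P_{o,0}(E\cap E')\le P(X'\in E)P(X'\in E').
\]
Finally, $P_{o,0}(E)\ge e^{-\al m}P(X'\in E)$, and similarly for $E'$.
\end{proof}

Given $o\in T$, let $\eta$ be the mean zero Gaussian vector with covariance $u^o$. Set $\ga(F)=E\max_{x\in F}\eta_x$ and $\ga(\emptyset)=0$. By (\ref{path}), $|u(x,o)-u(y,o)|\le1-u(x,y)$. Hence
\begin{equation}
E(\eta_x-\eta_y)^2=2-2u(x,y)-(u(x,o)-u(y,o))^2\ge\si^2(x,y).\label{canon}
\end{equation}
We can therefore state two classical theorems in terms of $\si$. Sudakov's minoration, \cite[Theorem 3.18]{LT}, gives
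\begin{equation}
\ga(F)\ge cd\sqrt{\log N}\label{sud}
\end{equation}
if $F$ contains $N$ points at mutual distances at least $d$. Talagrand's theorem \cite{T} gives, for each non-empty $F$, a probability measure $m_F$ on $F$ such that
\begin{equation}
\sum_{i\in\mathbb Z}r_i\sqrt{\log\frac1{m_F(B(z,r_i))}}\le C\ga(F),\qquad z\in F.\label{tal}
\end{equation}

\begin{lemma}\label{l-cover}
If ${\rm diam}\,T\le r<1$, then for all $\ell>0$,
\[
P_{o,\ell}(Z\ne\emptyset)\ge P_{o,0}\big(\ga(Z)\ge\sqrt{8\ell}\,\big)-\frac{r^2}{2\ell}.
\]
\end{lemma}

\begin{proof}
We use the following theorem of Lupu \cite{Lu1} and Zhai \cite[Theorem 3.1]{Zh}. Run the continuous time random walk on a finite network, starting at $o$, until its local time at $o$ is $\ell$. (Holding times have mean $1$, and local times are divided by the total conductance at the vertex.) Then the vector of local times is stochastically smaller than $\frac12((\phi+\sqrt{2\ell})^+)^2$, where $\phi$ is the Gaussian free field that vanishes at $o$.

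Let $h=u(\cdot,o)$, so that $0<h\le1$. With $D=u^{-1}$, take the conductances $h(x)|D(x,y)|h(y)$, $x\ne y$. Since $Dh=1_{\{o\}}$, the total conductance at $x\ne o$ is $h^2(x)D(x,x)$. Comparing with the definition of $\La$, we see that the local times are $\La_\ell/h^2$, and that $\phi=\eta/h$. Hence, for a fixed set $F$,
\[
P(\La_\ell(z)=0\mbox{ for some }z\in F)\ge P\big(\max_F\eta\ge\sqrt{2\ell}\,\big).
\]
By the Gaussian Poincar\'e inequality the variance of $\max_F\eta$ is at most $r^2$. So the right-hand side is at least $1-r^2/(2\ell)$ when $\ga(F)\ge\sqrt{8\ell}$. Apply this to $F=\{x:X^o(x)\le\ep_x^2\}$, which is independent of $\La_\ell$.
\end{proof}

The main step is to show that if $\rho$ is much larger than the diameter of a set, then $Z$ meets the set with probability bounded below, even when $Y$ is of order $\rho$ at one of its points.

\begin{lemma}\label{l-main}
There are constants $c_0,c_1\in(0,1/4]$ and $L\ge16$, depending only on $\al$, with $c_1L^2\ge1$, for which the following holds. If $A$ is a $k$-set, $o\in A$ and $Lr_k\le t\le1\wedge\rho_k(A)$, then
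\begin{equation}
P_{o,c_1t^2}(H_A)\ge c_0\Big(2-\frac{Lr_k}t\Big).\label{H}
\end{equation}
\end{lemma}

The proof is by induction. We first show what (\ref{H}) on small scales gives in a second moment calculation. Until the end of the proof of Lemma \ref{l-main}, $c$ and $C$ do not depend on $c_0$, $c_1$ or $L$.

\begin{lemma}\label{l-mom}
Suppose that $L\ge16$, $c_1L^2\ge1$ and $Lr_k\le1$, and that the assertion of Lemma \ref{l-main} holds for $l$-sets for all $l\ge k+6$. Let $R\subset T$ be non-empty, $\Theta\ge L$ and $d=r_{k+3}$. Let either ${\bf P}=P$ and $r=1$, or ${\bf P}=P_{o,0}$ with $o\in R$ and $r\ge r_k\vee{\rm diam}\,R$.

Then there are a $k$-partition $\{R_i\}$ of $R$, a probability measure $\mu$ on $R$, and for each $x\in R$ a set $F_x$ and an event $E_x$, with the following properties. We have $x\in F_x\subset R\cap B(x,d/8)$. The event $E_x$ is decreasing, is determined by the values of $X$ on $F_x$, and is contained in $H_{F_x}$. The ratios
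\[
\Gamma(x,y)=\frac{{\bf P}(E_x\cap E_y)}{{\bf P}(E_x){\bf P}(E_y)}
\]
satisfy $\Gamma(x,y)\le Cc_0^{-2}(r/\si(x,y))^\de$ and
\begin{equation}
\sum_{\si(x,y)\le d}\Gamma(x,y)\mu(x)\mu(y)\le\frac{Cc_0^{-2}\Theta^{2\de}r^\de}{\sum_i(\rho_k(R_i)\wedge\Theta r_k)^\de}.\label{near}
\end{equation}
\end{lemma}

\begin{proof}
Let $n(x)$ be the smallest $l\ge k+6$ for which $x$ lies in an $l$-set $F\subset R$ with $\rho_l(F)\ge Lr_l$. It is finite because $\ep_x>0$. Let $F_x$ be such a set, and put $s_x=r_{n(x)}\le d/8$ and
\[
E_x=H_{F_x}\cap\{Y(x)\le s_x\}.
\]
By (\ref{H}) with $t=Ls_x$, and Lemma \ref{l-dec} (a), $P_{x,\ell}(H_{F_x})\ge c_0$ for all $\ell\le s_x^2$. Using Lemma \ref{l-dec} (b) when ${\bf P}=P_{o,0}$, we get ${\bf P}(E_x)\ge c_0{\bf P}(Y(x)\le s_x)$. Hence, by Lemma \ref{l-pair} applied to $R$,
\begin{equation}
\Gamma(x,y)\le Cc_0^{-2}r^\de\big(\si(x,y)\vee s_x\vee s_y\big)^{-\de}.\label{Gam}
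\end{equation}

Let $\mu$ be a probability measure on $R$ that minimizes the energy for the symmetric kernel $(\si(x,y)\vee s_x\vee s_y)^{-\de}1_{\{\si(x,y)\le d\}}$. Denote the minimum by $\cal E$. By varying $\mu$ in the direction of a point mass, we see that the potential of $\mu$ is at least $\cal E$ at every point of $R$. Therefore $\nu=\mu/{\cal E}$ satisfies hypothesis (ii) of Lemma \ref{l-cap}. Hypothesis (i) holds by the definition of $n(x)$. We obtain a $k$-partition with
\[
\sum_i(\rho_k(R_i)\wedge\Theta r_k)^\de\le C\Theta^{2\de}/{\cal E}.
\]
Together with (\ref{Gam}) this gives (\ref{near}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-main}]
Constants $c_2,c_3,c_4\in(0,1]$ that depend only on $\al$ appear below. We take
\[
c_0=c_4/4,\qquad c_1=(c_2\wedge c_3)^2/64,
\]
and then take $L$ large.

We use downward induction on $k$. For large $k$ we have $A=\{o\}$ and $\ep_o\ge t$, so the probability in (\ref{H}) is $1$. For the induction step we can take $T=A$. Put $a=t/r_k\ge L$.

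Let $\cal F$ be the set of pairs $(F,l)$ such that $l\ge k+4$, $F\subset A$ is an $l$-set, and $\rho_l(F)\ge t/2$. For such a pair let
\[
G_F=H_F\cap\{\ga(Z)<c_2t\}.
\]

\medskip\noindent{\em Case 1: $P_{o,0}(G_F)<a^{-2}$ for some $(F,l)\in\cal F$.}

Let $x\in F$. By the induction hypothesis, with $t/2$ in place of $t$,
\[
P_{x,c_1t^2/4}(H_F)\ge c_0(2-L/(8a)).
\]
By Markov's inequality, $P_{o,0}(X(x)>c_1t^2/4)\le4\al/(c_1a^2)$. Using Lemma \ref{l-dec} we obtain
\[
P_{o,0}(\ga(Z)\ge c_2t)\ge P_{o,0}(H_F)-a^{-2}\ge c_0\Big(2-\frac L{8a}\Big)-\frac C{c_1a^2}.
\]
Since $8c_1\le c_2^2$, Lemma \ref{l-cover} gives the same lower bound for $P_{o,c_1t^2}(H_A)$, with a larger $C$. Since $a\ge L$, this implies (\ref{H}) when $L^2\ge2C/(c_0c_1)$.

\medskip\noindent{\em Case 2: $P_{o,0}(G_F)\ge a^{-2}$ for all $(F,l)\in\cal F$.}

Let $V_j$ be the union of the sets $F$ with $(F,l)\in\cal F$ for some $l\ge j+4$. Using the measures in (\ref{tal}), define
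\[
\nu=E_{o,0}(m_Z;\,Z\ne\emptyset).
\]
Let $y\in V_j$, say $y\in F$ with $(F,l)\in\cal F$ and $l\ge j+4$. On $G_F$ choose $z\in Z\cap F$. For $i\le j$ we have $B(z,r_{i+4})\subset B(y,r_{i+3})$. Therefore
\[
\nu(B(y,r_{i+3}))\ge a^{-2}E_{o,0}\big(m_Z(B(z,r_{i+4}))\mid G_F\big).
\]
The function $s\mapsto\sqrt{\log(e/s)}$ is convex on $(0,1]$. By Jensen's inequality and (\ref{tal}), the left-hand side of (\ref{maj}) is at most
\[
r_k\big(8+2\sqrt{2\log a}\,\big)+Cc_2t.
\]
We choose $c_2$ so that $Cc_2\le1/16$. Then (\ref{maj}) holds when $L$ is large, and we can apply Lemma \ref{l-chain}.

Suppose first that alternative (a) of that lemma holds, so that $\ep_x\ge7t/8$ for some $x$. By (\ref{two}), the mean of $X(x)$ under $P_{o,c_1t^2}$ is at most $c_1t^2+\al r_k^2\le3t^2/8$. Hence $P_{o,c_1t^2}(x\in Z)\ge1/2\ge2c_0$, and (\ref{H}) holds.

It remains to consider alternative (b). There is then a $j$-set $R$ with $\rho_j(R)\ge3t/4$, all of whose $(j+4)$-subsets $F$ satisfy $\rho_{j+4}(F)<t/2$. Put $b=t/r_j\ge L$ and choose $o'\in R$. We apply Lemma \ref{l-mom} with $j+4$ in place of $k$, and with
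\[
\Theta=16b,\qquad{\bf P}=P_{o',0},\qquad r=r_j,\qquad d=r_j/128.
\]
Let $t_i=\rho_{j+4}(R_i)$, so that $t_i<t/2<\Theta r_{j+4}$. By Lemma \ref{l-rho} (a),
\[
\psi(3b/4)\le\om(b/4)\sum_i\psi(t_i/r_j)\le\om(b/4)\,\psi(3b/4)\sum_i(t_i/r_j)^\de.
\]
Thus the right-hand side of (\ref{near}) is at most $Cc_0^{-2}b^{2\de}\om(b/4)$. For large $L$ this is at most $e^{-b^2/20}$.

For pairs with $\si(x,y)>d$ we use Lemma \ref{l-indep} on $R$. It gives
\[
\Gamma(x,y)\le C_0:=\exp(2^{17}\al).
\]
It is essential that $C_0$ does not depend on $c_0$. This is what keeps the constant from deteriorating in the induction.

Consider the random measure $W(x)=\mu(x)1_{E_x}/{\bf P}(E_x)$ on $R$. Its total mass has mean $1$ and second moment at most $2C_0$. By the Paley--Zygmund inequality, ${\bf P}(W(R)\ge1/2)\ge1/(8C_0)$. By Markov's inequality,
\[
{\bf P}\Big(\sum_{\si(x,y)\le d}W(x)W(y)>e^{-b^2/40}\Big)\le e^{-b^2/40}\le\frac1{16C_0}.
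\]
So, with probability at least $1/(16C_0)$, we have $W(R)\ge1/2$ while every ball of radius $d/2$ has $W$-measure at most $e^{-b^2/80}$.

On this event the support of $W$ contains $N\ge\frac12e^{b^2/80}$ points at mutual distances greater than $d/2$. Each is within $d/8$ of a point of $Z\cap R$. So $Z\cap R$ contains $N$ points at mutual distances at least $d/4$. By (\ref{sud}), with base point $o'$, $\ga(Z\cap R)\ge c_3t$.

Let $\ell=c_3^2t^2/8$. For large $L$, Lemma \ref{l-cover} applied to $R$ gives
\[
P_{o',\ell}(H_R)\ge\frac1{32C_0}.
\]
Lemma \ref{l-move} then gives $P_{o,\ell/8}(H_R)\ge c_4-C/L^2\ge c_4/2=2c_0$. Since $c_1t^2\le\ell/8$, we obtain (\ref{H}).
\end{proof}

\begin{proof}[Proof of (\ref{lower})]
The constants in Lemma \ref{l-main} are now fixed. Let $t=1\wedge\rho_0(T)$, and let $k$ be the smallest integer with $Lr_k\le1$. Apply Lemma \ref{l-mom} with $R=T$, ${\bf P}=P$ and $\Theta=2L$, so that $\Theta r_k\ge1$. By Lemma \ref{l-rho} (a),
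\[
t^\de\le\sum_i\psi\big(t\wedge\rho_k(R_i)\big)\le2\sum_i\big(\rho_k(R_i)\wedge\Theta r_k\big)^\de.
\]
Hence the right-hand side of (\ref{near}) is at most $Ct^{-\de}$. When $\si(x,y)>d$ we have $\Gamma(x,y)\le C$. Therefore $\sum_x\mu(x)1_{E_x}/P(E_x)$ has mean $1$ and second moment at most $Ct^{-\de}$. It vanishes when $Z=\emptyset$. By the Cauchy--Schwarz inequality, $P(Z\ne\emptyset)\ge ct^\de$.
\end{proof}

\section{Proof of Theorems \ref{t-comp} and \ref{t-cap}}\label{s-last}

\begin{proof}[Proof of Theorem \ref{t-comp}]
We can assume that $M=2^m$ for an integer $m\ge0$. A $k$-set for $\si$ is a $(k-m)$-set for $\si'$, and $\Phi_{Mr}(Mt_1,\ldots,Mt_n)=M\Phi_r(t_1,\ldots,t_n)$. By induction, $\rho'_{k-m}(A)\le M\rho_k(A)$, where $\rho'$ is computed from $\si'$ and $\ep'$. Lemma \ref{l-up} holds for all integers $k$, so $p'(T,\ep')\le1\wedge CM^\de\rho_0(T)^\de$. Now use (\ref{lower}).
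\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cap}]
If some $\ep_x>1$, then $p(T,\ep)\ge P(\xi\le1)$. Otherwise, the lower bound follows from Lemma \ref{l-pair} and the Cauchy--Schwarz inequality, applied to $\sum_x\mu(x)1_{\{x\in Z\}}/P(x\in Z)$.

For the upper bound, constants may depend on $M$. Let $k$ be the smallest integer with $r_k\le1/M$. Let $n(x)$ be the smallest $l\ge k+6$ for which $B(x,r_l)$ contains a point $y$ with $\ep_y\ge r_l$. If $k+6\le l<n(x)$ and $F$ is an $l$-set that contains $x$, then $\ep<r_l$ on $F$. Repeated use of Lemma \ref{l-rho} (b), with $w_i=1/M$, gives
\[
\rho_l(F)\le\Theta r_l,\qquad\Theta=3+2\sqrt{\log M}.
\]
This is hypothesis (i) of Lemma \ref{l-cap}.

Let $\mu$ attain the supremum in the definition of $\Cp(T,\ep)$, and put ${\cal E}=1/\Cp(T,\ep)$. The potential of $\mu$ is at least $\cal E$ everywhere. Given $x$, let $y$ be as in the definition of $n(x)$. Then
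\[
{\cal E}\le\sum_z\big(\si(y,z)\vee\ep_y\big)^{-\de}\mu(z)\le2^\de\sum_z\big(\si(x,z)\vee r_{n(x)}\big)^{-\de}\mu(z).
\]
The points $z\notin B(x,r_{k+3})$ contribute at most $r_{k+3}^{-\de}$ to the last sum. We can assume that ${\cal E}\ge2^{\de+1}r_{k+3}^{-\de}$, since otherwise the capacity is bounded below and there is nothing to prove. Then $\nu=2^{\de+1}\mu/{\cal E}$ satisfies hypothesis (ii) of Lemma \ref{l-cap}. Let $\{A_i\}$ be the resulting partition. By (\ref{ua}) and (\ref{capb}),
\[
p(T,\ep)\le\sum_iP(H_{A_i})\le C\sum_i\big(\rho_k(A_i)\wedge\Theta r_k\big)^\de\le C\,\Cp(T,\ep).\qedhere
\]
\end{proof}

\end{document}
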